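\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\xd}{\mathrm{d}}
\newcommand{\bepf}{\noindent\textit{Proof.-} }
\newcommand{\epf}{\hfill$\Box$\medskip}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{re}{Remark}[section]

\begin{document}

\title{Vector bundles\\ and maximal families of homogeneous functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Grabowski and Rotkiewicz states that a non-singular smooth action of the multiplicative monoid of
non-negative reals on a manifold is the scalar multiplication of a unique vector bundle structure. We give a short
proof whose only non-trivial tool is the Inverse Function Theorem. At a fixed point of the action we take a maximal
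independent family of functions of degrees $0$ and $1$, and we show that this point is isolated in their common zero
set. The family is therefore a coordinate system, and by homogeneity it is a vector bundle chart. The same charts
yield homogeneous atlases for all higher vector bundles.

\bigskip\noindent
\textit{MSC 2020: 58A05 (Primary); 55R10, 58A50 (Secondary).}
\end{abstract}

\section{Introduction}

Many constructions with vector bundles become easier once addition is left out and only multiplication by scalars is
kept. That nothing is lost in this way was shown by J.~Grabowski and M.~Rotkiewicz \cite[Theorem 2.1]{GR1}. They
proved that a smooth action $h$ of the monoid $(\R_+,\cdot)$, $\R_+=[0,\infty)$, on a manifold $F$ comes from a
unique vector bundle structure, provided that every non-constant curve $t\mapsto h_t(x)$ has non-zero velocity at
$t=0$. This result underlies their description of double and higher vector bundles, as well as the treatment of
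VB-groupoids and VB-algebroids by H.~Bursztyn, A.~Cabrera and M.~del~Hoyo \cite{BCH}.

The proof in \cite{GR1} identifies $F$ with a subbundle of $\sT F$. From the representations of the monoid on the
tangent spaces at fixed points one extracts a family of projections. One shows that their rank is constant, that the
fixed point set is a submanifold, and that the images of the projections form a vector bundle. Finally, the velocity
map into this bundle is shown to be a diffeomorphism, first near the fixed point set and then globally.

A second route leads through the more general fact that every smooth action of the monoid defines a \emph{graded
bundle} \cite{GR2} (see \cite{JR} for supermanifolds). The recent self-contained proof of this fact by J.~Grabowski
and A.~L\'opez-Gord\'on \cite[Theorem 3.6]{GL} starts from a normal form of the retraction $h_0$ (cf.\
\cite[Theorem 1.13]{KMS}). It then expands the linearized action into a series of projections and removes a flat
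remainder by a growth estimate. To get a vector bundle one still has to exclude weights greater than $1$. There is
also the linearization theorem for Euler-like vector fields \cite{BLM,Me}. It applies only after the fixed point set
is known to be a submanifold and the linear part of the action along it has been determined.

We propose to skip the analysis of the retraction and of the linearized action altogether. Instead of constructing
homogeneous coordinates, we choose as many independent functions of degrees $0$ and $1$ as possible and look at their
common zero set. Maximality and non-singularity force this set to be locally a single point, so no coordinate is
missing. The argument needs no theorem on retractions, no constant rank argument, no decomposition of a
representation and no auxiliary bundle. That the fixed point set is a submanifold comes out at the end, together with
the rest of the theorem.

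Several ingredients are borrowed. The Taylor coefficients of $f\circ h_t$ at $t=0$ serve as homogeneous coordinates in
\cite{GL} (cf.\ also \cite{GR2,JR}); we need only the first two. Identity (\ref{euler}) below is a version for
functions of the observation in \cite{GR1} that the velocity at $t=0$ is fixed by the projection mentioned above, and
non-singularity is combined with the Implicit Function Theorem already there. Extending a chart by rescaling, and
deducing linearity from Euler's theorem, are likewise taken from \cite{GR1,GR2,GL}. What we believe to be new is the
maximality argument in Lemma \ref{l1}, which replaces all the remaining steps.

The note has two further sections. Section 2 contains the complete proof of the theorem. In Section 3, which is not
needed for that proof, we apply the same two lemmas to commuting actions.

\section{Vector bundles and homogeneous functions}

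Manifolds are smooth, finite-dimensional, Hausdorff and paracompact. In particular, every covector is the differential
of a globally defined smooth function. As in \cite{GR1}, the rank of a vector bundle may depend on the connected
component. We identify the base of a vector bundle with its zero-section.

Let $h:\R_+\times F\to F$, $h_t=h(t,\cdot)$, be a smooth action of $(\R_+,\cdot)$, so that $h_1=\mathrm{id}_F$ and
$h_t\circ h_s=h_{ts}$. The set $N=h_0(F)$ is the fixed point set of $h_0$, and its points are fixed by every $h_t$.
The \emph{vertical lift} of $x\in F$ is the vector
\[
\cV(x)=\frac{\xd}{\xd t}\Big|_{t=0}h_t(x)\in\sT_{h_0(x)}F .
\]

\begin{definition}[\cite{GR1}]
The action $h$ is called \emph{non-singular}, or a \emph{homogeneous structure}, if $\cV(x)=0$ implies $x\in N$.
\end{definition}

\noindent The homotheties of a vector bundle clearly have this property. Our aim is the converse.

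\begin{theo}[Grabowski--Rotkiewicz]\label{t1}
Every homogeneous structure $h$ on a manifold $F$ is the action by homotheties of exactly one vector bundle structure
on $F$.
\end{theo}

We say that $g\in C^\infty(F)$ has \emph{degree} $w\in\{0,1,2,\dots\}$ if $g\circ h_t=t^wg$ for all $t\ge0$, where
$t^0=1$. With any $f\in C^\infty(F)$ we associate two smooth functions,
\begin{equation}\label{coef}
f_0(x)=f(h_0(x)),\qquad f_1(x)=\frac{\xd}{\xd t}\Big|_{t=0}f(h_t(x))=\xd_{h_0(x)}f\,(\cV(x)).
\end{equation}
Since $h_t(h_s(x))=h_{ts}(x)$, the function $f_0$ has degree $0$ and $f_1$ has degree $1$. If $g$ has degree $1$,
then $g$ vanishes on $N$, and differentiating $g(h_t(x))=t\,g(x)$ at $t=0$ gives Euler's identity
\begin{equation}\label{euler}
g(x)=\xd_{h_0(x)}g\,(\cV(x)).
\end{equation}

\begin{lem}\label{l1}
If $h$ is non-singular and $p\in N$, then there are functions on $F$, each of degree $0$ or $1$, which form a
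coordinate system centered at $p$.
\end{lem}

\bepf Among the functions of degree $0$ or $1$ vanishing at $p$, choose a maximal family
$\psi=(\psi^1,\dots,\psi^r)$ with linearly independent differentials at $p$. The set $Z=\psi^{-1}(0)$ is invariant
under all $h_t$. Near $p$ it is a submanifold of codimension $r$, with $\sT_pZ=\ker D_p\psi$. Maximality, applied to
$g-g(p)$, shows that
\begin{equation}\label{max}
\xd_pg \text{ vanishes on } \sT_pZ \text{ for every } g \text{ of degree } 0 \text{ or } 1.
\end{equation}
It suffices to prove that $p$ is isolated in $Z$, for then $r=\dim F$ and the Inverse Function Theorem applies. We use
(\ref{max}) once for each degree.

\emph{Degree $0$.} For every $f\in C^\infty(F)$, the covector $\xd_pf\circ D_ph_0=\xd_pf_0$ vanishes on $\sT_pZ$.
Thus $h_0:Z\to Z$ has zero derivative at $p$, that is, $h_0(z)=o(|z|)$ in a chart of $Z$ centered at $p$. Hence $p$
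is an isolated fixed point of $h_0|_Z$. But for $z\in Z$ close to $p$, the point $h_0(z)$ is a fixed point of
$h_0|_Z$ close to $p$. So $h_0(z)=p$.

\emph{Degree $1$.} For such $z$, the curve $t\mapsto h_t(z)$ starts at $p$ and lies in $Z$, so $\cV(z)\in\sT_pZ$.
Using (\ref{coef}), (\ref{euler}) and (\ref{max}) in turn, we get
\[
\xd_pf\,(\cV(z))=f_1(z)=\xd_pf_1\,(\cV(z))=0\qquad\text{for every } f\in C^\infty(F).
\]
Hence $\cV(z)=0$. By non-singularity $z\in N$, so $z=h_0(z)=p$. \epf

Homogeneous coordinates are automatically valid along whole fibers of $h_0$. For Theorem \ref{t1} we need the next
lemma only with all $w_j=1$, but other degrees cost nothing and will be used in Section 3.

\begin{lem}\label{l2}
Let $h$ be any smooth action of $(\R_+,\cdot)$ on $F$. Let $\psi=(u,y):F\to\R^a\times\R^b$ have components $u^i$ of
degree $0$ and $y^j$ of degrees $w_j\ge1$. If $\psi$ is a chart on an open set $W$, then it maps $O=h_0^{-1}(W)$
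diffeomorphically onto $U\times\R^b$ for some open $U\subset\R^a$.
\end{lem}

\bepf We have $\psi\circ h_t=\delta_t\circ\psi$, where $\delta_t(u,y)=(u,t^{w_1}y^1,\dots,t^{w_b}y^b)$. For $t>0$
the maps $h_t$ and $\delta_t$ are diffeomorphisms, so $\psi=\delta_{1/t}\circ\psi\circ h_t$ is a chart on
$h_t^{-1}(W)$. Any two points of $O$ lie in $h_t^{-1}(W)$ when $t>0$ is small enough. Therefore $\psi|_O$ is an
injective local diffeomorphism, i.e.\ a diffeomorphism onto an open set.

Since $h_0\circ h_t=h_0$, the set $O$ is invariant under all $h_t$, so $\psi(O)$ is invariant under all $\delta_t$.
If $\psi(O)$ contains $(u,y)$, it thus contains $\delta_0(u,y)=(u,0)$. If it contains $(u,0)$, then by openness it
contains $\delta_t(u,y)$ for any given $y$ and small $t>0$, and hence also $(u,y)$. So $\psi(O)=U\times\R^b$. \epf

\noindent\textit{Proof of Theorem \ref{t1}.-} Apply the two lemmas at $p=h_0(x)$, for each $x\in F$. This covers $F$
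by charts $(u,y):O\to U\times\R^b$ in which
\[
h_t(u,y)=(u,ty).
\]
In such a chart $N\cap O=\{y=0\}$, so $N$ is a submanifold. Moreover, $O=h_0^{-1}(N\cap O)$, and
$(h_0,y):O\to(N\cap O)\times\R^b$ is a local trivialization of $h_0:F\to N$.

Recall now that a smooth function $g$ on a vector space which satisfies $g(tv)=t\,g(v)$ for $t\ge0$ is linear, since
$g(v)=\xd_0g\,(v)$. The fiber coordinates $y'$ of a second trivialization have degree $1$, so on each fiber they are
linear functions of $y$. Our trivializations thus form a vector bundle atlas, and its homotheties are the maps $h_t$.

Any other vector bundle structure with these homotheties also has the projection $h_0:F\to N$. The functions $y^j$,
having degree $1$, are linear on its fibers as well. Hence the bijections $y:h_0^{-1}(q)\to\R^b$, $q\in N\cap O$, are
linear for both structures, and the two structures coincide. \epf

\begin{re}
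In the above charts the vertical lift reads $\cV(u,y)=(u,0,0,y)$. It is therefore a vector bundle isomorphism of $F$
onto $(\ker\sT h_0)|_N$, which is the form of the theorem quoted in \cite{BCH}. Note also that non-singularity was
used only in the last line of the proof of Lemma \ref{l1}. For the singular action $h_t(x)=t^2x$ on $\R$, the maximal
family is empty and $Z=\R$.
\end{re}

\section{Commuting homogeneous structures and higher vector bundles}

Following \cite{GR1}, an \emph{$n$-vector bundle} is a manifold $F$ with $n$ pairwise commuting homogeneous structures
$h^1,\dots,h^n$, or equivalently, with $n$ vector bundle structures whose Euler vector fields commute. A function has
\emph{$n$-degree} $i=(i_1,\dots,i_n)\in\{0,1\}^n$ if it has degree $i_k$ with respect to $h^k$ for each $k$.

The link between this definition and the classical ones is the existence of homogeneous atlases. It is obtained in
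\cite[Theorems 3.2 and 4.1]{GR1} by comparing trivializations of the side bundles and by induction on $n$ (see
\cite{GR2,HJ} for other approaches). It can also be read off from Section 2.

\begin{theo}\label{t2}
Every $n$-vector bundle is covered by charts $(u,y):O\to U\times\R^b$ such that $O$ is invariant under
$h^1,\dots,h^n$, each $u^i$ has $n$-degree $0$, and each $y^j$ has a non-zero $n$-degree in $\{0,1\}^n$.
\end{theo}

\bepf Put $h_t=h^1_t\circ\dots\circ h^n_t$. This is a smooth action of $(\R_+,\cdot)$, and
$h_0\circ h^k_t=h^k_t\circ h_0=h_0$. Let $x\in F$. The point $p=h_0(x)$ is then fixed by all the actions.

Fix $k$, and for $f\in C^\infty(F)$ form $f_0$ and $f_1$ with respect to $h^k$. In a vector bundle chart of $h^k$
around $p$ we have $f_0(u,y)=f(u,0)$ and $f_1(u,y)=\sum_jy^j\,\partial_{y^j}f(u,0)$, so
\[
\xd_pf=\xd_pf_0+\xd_pf_1 .
\]
For $l\ne k$, the operations $f\mapsto f_0$ and $f\mapsto f_1$ are linear and commute with composition with $h^l_t$.
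They therefore preserve degrees with respect to $h^l$. Splitting in this way successively for $k=1,\dots,n$, we write
$\xd_pf$ as a sum of $2^n$ differentials of functions, one of each $n$-degree.

Such differentials thus span $\sT^*_pF$, so we can choose functions with $n$-degrees in $\{0,1\}^n$ which form a
chart on a neighborhood $W$ of $p$. A function of $n$-degree $i$ has degree $i_1+\dots+i_n$ with respect to $h$. By
Lemma \ref{l2}, the chosen functions give a chart of the required form on $O=h_0^{-1}(W)$. This set contains $x$, and
it is invariant under each $h^k$ because $h_0\circ h^k_t=h_0$. \epf

\end{document}
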